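# The Zou–Reeves free energy comparison by summing an array two ways

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou and Reeves bound the difference between the free energy of a sum of independent continuous processes and that of an arbitrary Gaussian process. We give a short proof under the same hypotheses, with a slightly smaller constant. We form an array of thinned copies of the summands and apply Lindeberg's replacement twice, once to its rows and once to its columns. The proof needs no Gaussian interpolation, integration by parts, Fréchet calculus or discretization. We also recover their comparison theorem for posterior observables, with its original constants.

## 1. The theorem and previous work

Let $T$ be a compact metric space with a Borel probability measure $\pi$. A *process* is a random element of $C(T)$, and $\|\cdot\|$ is the supremum norm, on $T$ or on $T^2$. Put

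$$
f(z)=\log\int_T e^{z(t)}\,\pi(dt),\qquad z\in C(T).
$$

Then $f(0)=0$ and $|f(z)-f(w)|\le\|z-w\|$. For a process $U$, write

$$
\bar U=U-\mathbb EU,\qquad K_U(s,t)=\mathbb E[\bar U(s)\bar U(t)],\qquad \tau(U)=\mathbb E\|\bar U\|^3 .
$$

Throughout, $c=2/(9\sqrt3)$, so that $7c<0.9$.

**Theorem 1.** *Let $X=X_1+\dots+X_M$ be a sum of independent processes with $\tau(X_m)<\infty$, and let $Y$ be any Gaussian process. Then*

$$
|\mathbb Ef(X)-\mathbb Ef(Y)|\le\|\mathbb EX-\mathbb EY\|+\|K_X-K_Y\|+7c\sum_{m=1}^M\tau(X_m).
$$

With $1$ in place of $7c$, this is the main theorem of Zou and Reeves [1, Theorem 4]. Their bound is vacuous if some $\tau(X_m)$ is infinite. It is stated for each value of a parameter $\theta$, which we fix and omit.

### Known proofs

The proof in [1] differentiates along the path $\sqrt\lambda\,\bar X+\sqrt{1-\lambda}\,\bar Y$. It uses Fréchet derivatives of $f$, an approximate integration by parts for $X$, and an exact one for $Y$. The exact formula is obtained from Cameron–Martin theory and an orthonormal expansion in $L^2(\pi)$ [1, Appendices A, E and F].

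I know of no other published proof of the full statement. The shortest route I know from existing methods is to approximate $\pi$ by finitely supported measures and then use finite-dimensional interpolation, as in Carmona–Hu [2], Röllin [3] or Chernozhukov–Chetverikov–Kato [4]. This removes the functional analysis but adds a discretization. It keeps the interpolation, both integrations by parts, and the estimates on mixed third derivatives.

Lindeberg's replacement method [5], applied to free energies by Chatterjee [6], is more elementary. Its usual form replaces $X_m$ by a Gaussian process with the same covariance. That does not give Theorem 1, for two reasons.

1. The error includes the third moments of the Gaussian replacements, which $\tau(X_m)$ does not control. A vector of $N$ independent signs has $\tau=1$, while its Gaussian counterpart has $\tau$ of order $(\log N)^{3/2}$.
2. The process $Y$ comes with no decomposition matching that of $X$. Only the total covariances are compared.

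### What is new

The new contribution is a proof in which one construction removes both obstacles. We build a process that can be written as a sum of independent terms in two ways. The first decomposition matches the covariances of the $X_m$. The second has $n$ identically distributed terms, so it can be compared with $n$ equal Gaussian pieces of $Y$. The third moments of these pieces sum to $O(n^{-1/2})$.

The intermediate process is a binomial version of the classical accompanying compound Poisson law [7]. Two other ideas are related. Deng and Zhang [8] average Lindeberg's method over permutations in order to compare averaged moments. Aronow and Lopatto [9] use Bernoulli thinning inside a continuous Gaussian interpolation. We use no result from these works.

We need only two standard facts about a Gaussian element $Y$ of a separable Banach space:

* $\mathbb E\|Y\|^3<\infty$. This follows from Fernique's theorem [10], which [1] also uses.
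* $\bar Y$ has the law of a sum of $n$ independent copies of $\bar Y/\sqrt n$.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 treats posterior observables.

## 2. Lindeberg's replacement

The following scalar inequality is known; see, for example, [11]. It serves only to fix the constant. The trivial bound $8$ would give Theorem 1 with a larger $c$.

**Lemma 2.** *If $H$ is a real random variable with $|H|\le1$, then $|\mathbb E(H-\mathbb EH)^3|\le4/\sqrt{27}=6c$.*

*Proof.* Put $a=\mathbb EH$ and $W=H-a$. We may assume $a<1$. Let $b=1-a$ and $r=\mathbb EW^2/b$. Then $W\le b$, and $b+r\le2$ because $\mathbb EW^2\le1-a^2$. Expanding gives

$$
0\le\mathbb E\big[(b-W)(W+r)^2\big]=br(b-r)-\mathbb EW^3 .
$$

The nonnegative numbers $2br$, $2br$ and $(b-r)^2$ have sum $(b+r)^2\le4$, so their product is at most $(4/3)^3$. Hence $br(b-r)\le4/\sqrt{27}$. Now apply the same argument to $-H$. ∎

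**Lemma 3.** *Let $(U_j)_{j\le k}$ and $(V_j)_{j\le k}$ each be a family of independent centered processes with finite $\tau$. For every $z\in C(T)$,*

$$
\Big|\mathbb Ef\Big(z+\sum_jU_j\Big)-\mathbb Ef\Big(z+\sum_jV_j\Big)\Big|
\le\sum_j\Big(\|K_{U_j}-K_{V_j}\|+c\,\tau(U_j)+c\,\tau(V_j)\Big).
$$

*Proof.* Let $\langle\cdot\rangle_z$ and $\operatorname{Var}_z$ denote the mean and variance under the probability measure $\pi_z=e^{z-f(z)}\pi$. For $h\in C(T)$, the first three derivatives of the real function $\lambda\mapsto f(z+\lambda h)$ are the mean, variance and third central moment of $h$ under $\pi_{z+\lambda h}$. By Taylor's theorem and Lemma 2,

$$
\big|f(z+h)-f(z)-\langle h\rangle_z-\tfrac12\operatorname{Var}_z(h)\big|\le c\|h\|^3 .
$$

Substitute a centered process $U$ for $h$ and take expectations. By Fubini's theorem, $\mathbb E\langle U\rangle_z=0$ and

$$
\Big|\mathbb Ef(z+U)-f(z)-\frac12\iint\big[K_U(t,t)-K_U(s,t)\big]\,\pi_z(ds)\,\pi_z(dt)\Big|\le c\,\tau(U).
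$$

Subtracting the corresponding expansion for $V$ proves the case $k=1$.

For general $k$, take the two families independent of each other and replace $U_j$ by $V_j$ one index at a time. At step $j$, condition on

$$
z+\sum_{i<j}V_i+\sum_{i>j}U_i
$$

and apply the case $k=1$, whose bound does not depend on $z$. ∎

## 3. Proof of Theorem 1

Fix $n\ge1$. Let $(A_{mi})_{m\le M,\ i\le n}$ be independent processes such that $A_{mi}$ is a copy of $\bar X_m$ with probability $1/n$ and is $0$ otherwise. Form the row sums, the column sums and the total:

$$
R_m=\sum_{i=1}^nA_{mi},\qquad C_i=\sum_{m=1}^MA_{mi},\qquad S=\sum_mR_m=\sum_iC_i .
$$

The rows are independent and centered, and so are the columns. Their covariances are

$$
K_{R_m}=K_{X_m},\qquad K_{C_i}=K_X/n .
$$

For any independent processes $B_j$, expanding $(\sum_j\|B_j\|)^3$ gives

$$
\mathbb E\Big\|\sum_jB_j\Big\|^3\le s_3+3s_2s_1+s_1^3,\qquad\text{where } s_p=\sum_j\mathbb E\|B_j\|^p. \tag{1}
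$$

Put $z=\mathbb EX$ and $\mu_p=\sum_m\mathbb E\|\bar X_m\|^p$, so that $\mu_3=\sum_m\tau(X_m)$.

**Rows.** In row $m$ we have $s_p=\mathbb E\|\bar X_m\|^p\le\tau(X_m)^{p/3}$ for $p=1,2,3$. So (1) gives $\tau(R_m)\le5\tau(X_m)$. Apply Lemma 3 to $(\bar X_m)$ and $(R_m)$. The covariance terms vanish, and

$$
|\mathbb Ef(X)-\mathbb Ef(z+S)|\le6c\,\mu_3. \tag{2}
$$

**Columns.** In each column we have $s_p=\mu_p/n$. Apply Lemma 3 to $(C_i)$ and $n$ independent copies of $\bar Y/\sqrt n$. Each copy has covariance $K_Y/n$ and third moment $n^{-3/2}\tau(Y)$. Using (1) for $\tau(C_i)$, we get

$$
|\mathbb Ef(z+S)-\mathbb Ef(z+\bar Y)|
\le\|K_X-K_Y\|+c\Big(\mu_3+\frac{3\mu_2\mu_1}{n}+\frac{\mu_1^3}{n^2}+\frac{\tau(Y)}{\sqrt n}\Big). \tag{3}
$$

**Means.** Since $f$ is $1$-Lipschitz,

$$
|\mathbb Ef(z+\bar Y)-\mathbb Ef(Y)|\le\|\mathbb EX-\mathbb EY\|. \tag{4}
$$

By (2), (3), (4) and the triangle inequality,

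$$
|\mathbb Ef(X)-\mathbb Ef(Y)|\le\|\mathbb EX-\mathbb EY\|+\|K_X-K_Y\|+7c\,\mu_3+O(n^{-1/2}).
$$

Let $n\to\infty$. ∎

The limit is taken only in this numerical bound, so no convergence of processes is needed. We do not claim that $7c$ is optimal.

## 4. Posterior observables

Zou and Reeves deduce a second comparison theorem [1, Theorem 5], again using Gaussian integration by parts on $C(T)$. We show that it too needs only the two Gaussian facts in Section 1. The leave-one-out estimate below is the standard one, as in [1, 2], and the convexity argument is that of [1]. The saving is that the exact Gaussian identity follows from the approximate one by splitting the Gaussian into equal pieces.

For a function $\phi$ on $T^2$, write $\langle\phi\rangle_z=\iint\phi\,d\pi_z\,d\pi_z$. For a pair of processes $(U,V)$, put

$$
\psi_{U,V}(s,t)=\mathbb EV(t)+\operatorname{Cov}(U(t),V(t))-\operatorname{Cov}(U(s),V(t)).
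$$

**Lemma 4.** *Let $(U,V)=\sum_m(U_m,V_m)$ be a finite sum of independent pairs of processes with finite $\tau$. Then*

$$
\big|\mathbb E\langle V\rangle_U-\mathbb E\langle\psi_{U,V}\rangle_U\big|\le3\sum_m\tau(U_m)^{2/3}\tau(V_m)^{1/3}. \tag{5}
$$

*For every jointly Gaussian pair $(U,V)$, the left side is zero.*

*Proof.* Let $\operatorname{Cov}_z$ denote covariance under $\pi_z$, and let $g,h,u\in C(T)$. The derivative of $\langle h\rangle_{z+\lambda u}$ in $\lambda$ is $\operatorname{Cov}_{z+\lambda u}(u,h)$. The derivative of $\operatorname{Cov}_{z+\lambda u}(g,h)$ is the mixed third central moment of $u,g,h$ under $\pi_{z+\lambda u}$. Bound the centered $u$ by $2\|u\|$ and apply Cauchy–Schwarz to the other two factors. This moment is then at most $2\|u\|\|g\|\|h\|$ in absolute value. Therefore

$$
|\langle h\rangle_{z+u}-\langle h\rangle_z-\operatorname{Cov}_z(u,h)|\le\|u\|^2\|h\|, \tag{6}
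$$

$$
|\operatorname{Cov}_{z+u}(g,h)-\operatorname{Cov}_z(g,h)|\le2\|u\|\|g\|\|h\|. \tag{7}
$$

For deterministic $z$, define $q_m(z)=\mathbb E\operatorname{Cov}_z(\bar U_m,\bar V_m)$. The process $Z_m=U-\bar U_m$ is independent of $(U_m,V_m)$, so $\mathbb E\langle\bar V_m\rangle_{Z_m}=0$. Hence (6) and (7) give, respectively,

$$
|\mathbb E\langle\bar V_m\rangle_U-\mathbb Eq_m(Z_m)|\le\mathbb E\big[\|\bar U_m\|^2\|\bar V_m\|\big],
$$

$$
|\mathbb Eq_m(Z_m)-\mathbb Eq_m(U)|\le2\,\mathbb E\|\bar U_m\|\;\mathbb E\big[\|\bar U_m\|\|\bar V_m\|\big].
$$

By Hölder's inequality, the two right sides total at most $3\tau(U_m)^{2/3}\tau(V_m)^{1/3}$. Independence and Fubini's theorem give

$$
\langle\mathbb EV\rangle_z+\sum_mq_m(z)=\langle\psi_{U,V}\rangle_z
$$

for every $z$. Summing over $m$ proves (5).

A jointly Gaussian pair has the law of a sum of $n$ independent copies of

$$
(\mathbb EU,\mathbb EV)/n+(\bar U,\bar V)/\sqrt n .
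$$

For this decomposition the right side of (5) is $3n^{-1/2}\tau(U)^{2/3}\tau(V)^{1/3}$. The left side does not depend on $n$, so it is zero. ∎

Now let $\mathcal B$ be an open interval containing $0$. Let $X_\beta=\sum_{m=1}^MX_{\beta,m}$ and $Y_\beta$ be processes indexed by $\beta\in\mathcal B$. Assume that the maps $\beta\mapsto X_{\beta,m}$ and $\beta\mapsto Y_\beta$ are pathwise differentiable in $C(T)$, and denote their derivatives by dots. For a bounded measurable $\phi$ on $T^2$, set

$$
\begin{aligned}
D(\beta)&=\|\mathbb EX_\beta-\mathbb EY_\beta\|+\|K_{X_\beta}-K_{Y_\beta}\|+\sum_m\tau(X_{\beta,m}),\\
\Delta_1(\beta)&=\|\phi-\psi_{X_0,\dot X_0}\|+\|\phi-\psi_{Y_\beta,\dot Y_\beta}\|+3\sum_m\tau(X_{0,m})^{2/3}\tau(\dot X_{0,m})^{1/3},\\
\Delta_2(\beta)&=D(0)+D(\beta).
\end{aligned}
$$

An error term containing an infinite third moment is read as $+\infty$.

**Theorem 5** ([1, Theorem 5]). *Suppose that:*

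* *(a) for each $\beta$, the pairs $(X_{\beta,m},\dot X_{\beta,m})$ are independent, and $(Y_\beta,\dot Y_\beta)$ is jointly Gaussian;*
* *(b) $\sup_\beta\|\dot X_\beta\|$ and $\sup_\beta\|\dot Y_\beta\|$ are integrable;*
* *(c) $F(\beta)=\mathbb Ef(X_\beta)$ and $G(\beta)=\mathbb Ef(Y_\beta)$ are convex on $\mathcal B$.*

*Then, for every $\varepsilon>0$ with $\pm\varepsilon\in\mathcal B$,*

$$
\mathbb E\langle\phi\rangle_{Y_{-\varepsilon}}-\Delta_1(-\varepsilon)-\frac{\Delta_2(-\varepsilon)}{\varepsilon}
\le\mathbb E\langle\phi\rangle_{X_0}\le
\mathbb E\langle\phi\rangle_{Y_\varepsilon}+\Delta_1(\varepsilon)+\frac{\Delta_2(\varepsilon)}{\varepsilon}.
$$

*Proof.* For each inequality we may assume that its error terms are finite. Since $f$ is $1$-Lipschitz and $X_{\beta+\lambda}=X_\beta+\lambda\dot X_\beta+o(\lambda)$, the derivative of $f(X_\beta)$ is $\langle\dot X_\beta\rangle_{X_\beta}$. Its difference quotients are bounded by $\sup_\beta\|\dot X_\beta\|$. The same holds for $Y_\beta$. By (b) and dominated convergence,

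$$
F'(0)=\mathbb E\langle\dot X_0\rangle_{X_0},\qquad G'(\beta)=\mathbb E\langle\dot Y_\beta\rangle_{Y_\beta}.
$$

Lemma 4 now gives

$$
\big|F'(0)-\mathbb E\langle\phi\rangle_{X_0}\big|+\big|G'(\beta)-\mathbb E\langle\phi\rangle_{Y_\beta}\big|\le\Delta_1(\beta). \tag{8}
$$

Theorem 1 gives $|F(\beta)-G(\beta)|\le D(\beta)$. By convexity,

$$
F'(0)\le\frac{F(\varepsilon)-F(0)}{\varepsilon}
\le\frac{G(\varepsilon)-G(0)+\Delta_2(\varepsilon)}{\varepsilon}
\le G'(\varepsilon)+\frac{\Delta_2(\varepsilon)}{\varepsilon},
$$

$$
F'(0)\ge\frac{F(0)-F(-\varepsilon)}{\varepsilon}
\ge\frac{G(0)-G(-\varepsilon)-\Delta_2(-\varepsilon)}{\varepsilon}
\ge G'(-\varepsilon)-\frac{\Delta_2(-\varepsilon)}{\varepsilon}.
$$

Combine these with (8) at $\beta=\varepsilon$ and $\beta=-\varepsilon$, respectively. ∎
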